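\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\X}{\mathfrak X}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,dx}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[$C^{1,\alpha}$-regularity by reduction to the Euclidean case]
{$C^{1,\alpha}$-Regularity in the Heisenberg group by reduction to the
Euclidean case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mukherjee and Zhong that minimizers
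of scalar integrals of $p$-growth, $1<p<\infty$, in the Heisenberg group have
H\"older continuous horizontal gradient. The proof compares a minimizer with
Euclidean ones and does not differentiate the equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a domain in the Heisenberg group $\Hn$, $n\ge1$, and let
$1<p<\infty$. This paper concerns the local minimizers of
\begin{equation}\label{functional}
I(u)=\int_\Omega f(\X u)\dx,
\end{equation}
where $\X u=(X_1u,\dots,X_{2n}u)$ is the horizontal gradient of
$u:\Omega\to\R$. Our hypothesis on $f\in C^2(\R^{2n})$ is that, for some
$\delta\ge0$ and $L\ge1$ and all $z,\xi\in\R^{2n}$,
\begin{equation}\label{structure}
\begin{gathered}
(\delta+|z|^2)^{\frac{p-2}2}|\xi|^2\le\langle D^2f(z)\xi,\xi\rangle
\le L(\delta+|z|^2)^{\frac{p-2}2}|\xi|^2,\\
|Df(z)|\le L(\delta+|z|^2)^{\frac{p-2}2}|z|.
\end{gathered}
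\end{equation}
When $\delta=0$ and $p<2$, this is read as usual: $f$ is only $C^1$ at the
origin, and \eqref{structure} is required for $z\ne0$. The local minimizers
in $HW^{1,p}(\Omega)$ are exactly the weak solutions of
\begin{equation}\label{equation}
\dv_H\big(Df(\X u)\big)=\sum_{i=1}^{2n}X_i\big(D_if(\X u)\big)=0.
\end{equation}
The model case is the $p$-Laplace equation
$\dv_H\big((\delta+|\X u|^2)^{\frac{p-2}2}\X u\big)=0$.

The gradient regularity for \eqref{equation} was settled for $p=2$ by Capogna
\cite{Ca}. After work on restricted ranges of $p$, among others
\cite{Do,MM,MZZ}, Zhong \cite{Zh} obtained the Lipschitz bound for all $p$.

\begin{theorem}\label{thm:lip}
Let $1<p<\infty$ and $\delta\ge0$, assume \eqref{structure}, and let
$u\in HW^{1,p}(\Omega)$ be a weak solution of \eqref{equation}. Then, with
$c=c(n,p,L)$,
\begin{equation}\label{lip}
\sup_{B_r}|\X u|\le
c\Big(\fint_{B_{2r}}(\delta+|\X u|^2)^{\frac p2}\dx\Big)^{\frac1p}
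\qquad\text{whenever }B_{2r}\subset\Omega.
\end{equation}
\end{theorem}

Zhong also showed that $\X u$ is H\"older continuous if $p\ge2$. The result
for all $p$ is due to Mukherjee and Zhong \cite[Theorem 1.3]{MZ}, and our
purpose is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $\delta\ge0$, assume \eqref{structure}, and let
$u\in HW^{1,p}(\Omega)$ be a weak solution of \eqref{equation}. Then $\X u$
is locally H\"older continuous. There are $\alpha\in(0,1]$ and $c>0$,
depending only on $n,p,L$, such that
\begin{equation}\label{holder}
\max_{1\le l\le2n}\osc_{B_r}X_lu\le c\Big(\frac r{r_0}\Big)^\alpha
\Big(\fint_{B_{r_0}}(\delta+|\X u|^2)^{\frac p2}\dx\Big)^{\frac1p}
\end{equation}
for all concentric balls $B_r\subset B_{r_0}\subset\Omega$ with
$0<r\le r_0/2$.
\end{theorem}

\begin{remark}\label{rem:range}
In \cite{MZ}, estimate \eqref{holder} is written for $0<r\le r_0$. It has to
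be understood as an interior estimate, because it fails at $r=r_0$. Indeed,
for the harmonic functions $u=\operatorname{Re}(x_1+ix_2)^k$ and the unit
ball about the origin, with $p=2$ and $\delta=0$, the left side is at least
$k$ and the right side is $o(k)$ as $k\to\infty$. We cover the remaining
radii in two ways. Estimate \eqref{holder} holds for all $r<r_0$ with the
constant $c(1-r/r_0)^{-(2n+2)/p}$. It also holds for all $r\le r_0$ if the
mean over $B_{r_0}$ is replaced by the supremum, which is the form that
results from iterating \cite[Theorem 4.1]{MZ}.
\end{remark}

The proof in \cite{MZ} starts from the equations for $X_lu$ and for the
vertical derivative $Tu$. It combines Capogna's theory, a strengthening of
Zhong's integrability estimate for $Tu$, three weighted Caccioppoli
inequalities involving a double truncation of $X_lu$, the iterations of Moser
and De Giorgi, and a limit $\delta\to0$. The other proofs and extensions known
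to us, such as \cite{Ri,CCLO,CM}, also work with the differentiated equation;
see the survey \cite{CCZ2}.

We argue differently. Write the points of $\Hn$ as
$x=(y,t)\in\R^{2n}\times\R$. For a function $v$ of $y$ alone,
\eqref{equation} is the Euclidean equation
\begin{equation}\label{euclid}
\dv\big(Df(Dv)\big)=0,
\end{equation}
whose $C^{1,\alpha}$-theory is classical \cite{Di,Le,To}. A bound on $\X u$
makes $u$ H\"older continuous in $t$ with exponent $1/2$, the exponent that
the dilations of $\Hn$ preserve. We show that a solution has an exponent
strictly greater than $1/2$. Its blow-ups therefore lose their dependence on
$t$ at a power rate, and so they are close to solutions of \eqref{euclid}.
This is our main lemma. In it, $U_\rho=\{y\in\R^{2n}:|y|<\rho\}$ and the balls
$B_\rho$ are centered at the origin.

\begin{lemma}\label{lem:main}
Let $u$ be a weak solution of \eqref{equation} in $B_8$ with
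$\delta+|\X u|^2\le1$. For $0<r\le1$ let
\[
u_r(y,t)=\frac{u(ry,r^2t)-u(0)}r .
\]
Then there is a weak solution $v=v(y)$ of \eqref{euclid} in $U_1$ such that
\[
\|Dv\|_{C^{0,\beta}(U_{1/2})}\le c
\qquad\text{and}\qquad
\int_{B_{1/4}}|\X u_r-Dv|\dx\le cr^\varepsilon .
\]
Here $\beta,\varepsilon\in(0,1]$ and $c>0$ depend only on $n,p,L$.
\end{lemma}

Theorem \ref{thm:main} follows from Lemma \ref{lem:main} and Theorem
\ref{thm:lip} by Campanato's argument \cite{Cam}. The one substantial result
that we quote is the Euclidean estimate, Theorem \ref{thm:euclid} below. The
non-commutativity of the vector fields is dealt with by testing the equation
for a difference of two solutions. We need neither $\X\X u$ nor $Tu$, we run
no De Giorgi or Moser iteration, and we treat all $p$ and all $\delta\ge0$
together.

Section \ref{sec:prelim} collects the tools. Lemma \ref{lem:main} is proved
in Section \ref{sec:lemma}, and Theorem \ref{thm:main} in Section
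\ref{sec:holder}. Theorem \ref{thm:lip} could simply be quoted, as it is in
\cite{MZ}. However, it also follows from Lemma \ref{lem:main}, and we show
this in the Appendix. Thus no result of \cite{Ca,Zh,MZ} is assumed.

\section{Preliminaries}\label{sec:prelim}

The letter $c$ stands for positive constants that depend only on $n,p,L$,
unless we say otherwise. In particular they are independent of $\delta$.

\subsection{Heisenberg group $\Hn$}
For $y\in\R^{2n}$ put $Jy=(-y_{n+1},\dots,-y_{2n},y_1,\dots,y_n)$. The matrix
$J$ is orthogonal and antisymmetric. The group $\Hn$ is $\R^{2n}\times\R$
with the product
\[
(y,t)(y',t')=\big(y+y',\,t+t'+\tfrac12\langle Jy,y'\rangle\big).
\]
If $D$ is the gradient in $y$ and $T=\partial_t$, then
\[
\X=(X_1,\dots,X_{2n})=D+\tfrac12Jy\,T,\qquad T=X_1X_{n+1}-X_{n+1}X_1 .
\]
We write $d$ for the Carnot--Carath\'eodory distance and $B_r(x)$ for its
balls. Their Lebesgue measure is $c(n)r^Q$, where $Q=2n+2$. The mean of $g$
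over a ball $B$ is denoted by $(g)_B$ or $\fint_Bg\dx$. The segment from $0$
to $(y,0)$ is horizontal, and $(y,t)$ is joined to $(y,t+s)$ by the
horizontal lift of a square, of length $4|s|^{1/2}$. We have
\begin{equation}\label{box}
B_r(0)\subset U_r\times(-r^2,r^2)\subset B_{5r}(0).
\end{equation}

The space $HW^{1,p}(\Omega)$ consists of the $u\in L^p(\Omega)$ whose
distributional gradient $\X u$ is in $L^p$, and $HW^{1,p}_0(\Omega)$ is the
closure of $C_0^\infty(\Omega)$ in it. We use without comment local
approximation by smooth functions, the chain rule, and the Poincar\'e
inequality in $HW_0^{1,p}$ of a bounded set. If $|\X u|\le M$ a.e.\ in an open
set, then $u$ has a continuous representative, which is $M$-Lipschitz along
the horizontal curves in that set. See \cite[Section 11]{HK} for these facts.

\subsection{Weak solutions}
A function $u\in HW^{1,p}(\Omega)$ is a weak solution of \eqref{equation}, or
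briefly a solution, if
\[
\int_\Omega\langle Df(\X u),\X\varphi\rangle\dx=0
\qquad\text{for all }\varphi\in HW^{1,p}_0(\Omega).
\]
Left translations, which include the translations in $t$, take solutions to
solutions. So does the rescaling $u\mapsto u_r$, and
$\X u_r(y,t)=(\X u)(ry,r^2t)$. For $M>0$ the substitution
\begin{equation}\label{normalize}
u\mapsto u/M,\qquad f\mapsto M^{-p}f(M\,\cdot\,),\qquad
\delta\mapsto\delta/M^2
\end{equation}
preserves \eqref{structure} and \eqref{equation}. A weak solution $v(y)$ of
\eqref{euclid} also solves \eqref{equation}, because $\X v=Dv$ and
$\langle Df(Dv),Jy\rangle T\varphi$ has integral zero in $t$.

By \eqref{structure}, $f$ is strictly convex and
\begin{equation}\label{growth}
c^{-1}|z|^p-c\delta^{\frac p2}\le f(z)-f(0)\le c(\delta+|z|^2)^{\frac p2}.
\end{equation}
Hence the Dirichlet problem in a bounded open set $V$ has exactly one
solution, the minimizer. Moreover
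\[
\E(z,z'):=\langle Df(z)-Df(z'),z-z'\rangle>0\qquad\text{for }z\ne z'.
\]
This gives the comparison principle: if $u,v$ are solutions in $V$ and
$(u-v)^+\in HW_0^{1,p}(V)$, then $u\le v$. The same statements hold for
\eqref{euclid}. We use the ellipticity in the following quantitative form.

\begin{lemma}\label{lem:mono}
If $\delta+|z|^2\le1$, $z'\in\R^{2n}$ and $0<\lambda\le1$, then
\[
|z-z'|\le\lambda+c\lambda^{-p}\,\E(z,z').
\]
\end{lemma}

\begin{proof}
We may assume $|z-z'|>\lambda$. Let $e=(z'-z)/|z'-z|$. For $0\le s\le1$ we
have $|s+\langle z,e\rangle|\le(\delta+|z+se|^2)^{1/2}\le2$. So
\eqref{structure} gives
\[
\frac{\E(z,z')}{|z-z'|}\ge\int_0^\lambda(\delta+|z+se|^2)^{\frac{p-2}2}\,ds
\ge\frac12\int_0^\lambda|s+\langle z,e\rangle|^{p-1}\,ds
\ge\frac{\lambda^p}{2^pp}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cacc}
Let $u,v$ be solutions in $\Omega$ with $\delta+|\X u|^2\le1$ and
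$|\X v|\le K$, and let $w=u-v$. Let $q\ge2$ be an even integer,
$0<\lambda\le1$, and $0\le\eta\in C_0^\infty(\Omega)$. Then, with
$c=c(p,L,K)$,
\[
\int_\Omega\eta^qw^{q-2}|\X w|\dx\le\lambda\int_\Omega\eta^qw^{q-2}\dx
+c\lambda^{-p}\int_\Omega|\eta w|^{q-1}|\X\eta|\dx .
\]
\end{lemma}

\begin{proof}
Test the equations for $u$ and $v$ with $\eta^qw^{q-1}$ and subtract:
\[
(q-1)\int_\Omega\eta^qw^{q-2}\E(\X u,\X v)\dx
=-q\int_\Omega(\eta w)^{q-1}\langle Df(\X u)-Df(\X v),\X\eta\rangle\dx .
\]
Since $|Df(\X u)|+|Df(\X v)|\le c$, the claim follows from Lemma
\ref{lem:mono}.
\end{proof}

\subsection{Known result on the Euclidean equation \eqref{euclid}}
The next theorem is a special case of Tolksdorf's \cite[Theorem 1]{To}; see
also \cite{Di,Li}. A recent account with the dependence of the constants
spelled out is \cite[Theorem 1.1]{An}.

\begin{theorem}\label{thm:euclid}
Assume \eqref{structure} with $1<p<\infty$ and $0\le\delta\le1$. Let
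$v\in W^{1,p}(U_1)$ be a weak solution of \eqref{euclid} with
$\|v\|_{L^\infty(U_1)}+\|Dv\|_{L^p(U_1)}\le K$. Then
\[
\|Dv\|_{C^{0,\beta}(U_{1/2})}:=\sup_{U_{1/2}}|Dv|
+\sup_{y\ne y'\in U_{1/2}}\frac{|Dv(y)-Dv(y')|}{|y-y'|^\beta}\le c,
\]
where $\beta\in(0,1]$ and $c>0$ depend only on $n,p,L,K$.
\end{theorem}

\section{Proof of the main lemma}\label{sec:lemma}

In this section $u$ is a solution in $B_8$ with $\delta+|\X u|^2\le1$. Balls
are centered at the origin unless a center is shown.

We first improve the vertical exponent $1/2$. Fractional differences in $t$
were used for this equation by Capogna \cite{Ca} and Domokos \cite{Do}.
Capogna, Citti and Zhong \cite{CCZ1}, \cite[Section 4]{CCZ2} estimate powers
of $Tu$ by writing one factor as a commutator and integrating by parts. We
apply that device to a finite difference. Because we ask only for some
exponent above $1/2$, no restriction on $p$ arises.

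\begin{lemma}\label{lem:vertical}
There is $\gamma=\gamma(n,p)\in(1/2,1)$ such that
\[
|u(y,s)-u(y,0)|\le c|s|^\gamma\qquad\text{for }|y|<1,\ |s|\le1 .
\]
\end{lemma}

\begin{proof}
For $|\sigma|\le1$ the function $u^\sigma(y,t)=u(y,t+\sigma)$ is a solution
in $B_4$ with $|\X u^\sigma|\le1$. Fix $0<|s|\le1$ and let $w=u-u^s$. Then
$|w|\le4$ and $|\X w|\le2$ in $B_4$. For $\varphi\in C_0^\infty(B_4)$,
\[
\frac d{d\sigma}\int u^\sigma\varphi\dx=-\int u^\sigma\,T\varphi\dx
=\int\big(X_1u^\sigma X_{n+1}\varphi-X_{n+1}u^\sigma X_1\varphi\big)\dx .
\]
Integrating in $\sigma$ from $0$ to $s$, we find
\begin{equation}\label{commutator}
\Big|\int w\varphi\dx\Big|\le|s|\int|\X\varphi|\dx ,
\end{equation}
and by density this holds for all $\varphi\in HW^{1,p}_0(B_4)$.

Let $q$ be the least even integer greater than $(2p+1)Q$. Fix
$\eta\in C_0^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ in $B_2$. We take
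$\varphi=\eta^qw^{q-1}$ in \eqref{commutator} and then use Lemma
\ref{lem:cacc}. For $0<\lambda\le1$ this gives
\begin{align*}
\int|\eta w|^q\dx
&\le q|s|\int\eta^qw^{q-2}|\X w|\dx+q|s|\int|\eta w|^{q-1}|\X\eta|\dx\\
&\le c|s|\lambda\int|\eta w|^{q-2}\dx
 +c|s|\lambda^{-p}\int|\eta w|^{q-1}\dx .
\end{align*}
Choose $\lambda=|s|^{1/(2p+1)}$ and put $\tau=|s|^{(p+1)/(2p+1)}$. Then
$|s|\lambda=\tau^2$ and $|s|\lambda^{-p}=\tau$, so Young's inequality yields
\[
\int_{B_2}|w|^q\dx\le\int_{B_3}|\eta w|^q\dx\le c\tau^q .
\]

Now let $x=(y,0)$ with $|y|<1$, and suppose $m=|w(x)|>0$. Since $m\le4$ and
$|\X w|\le2$, the ball $B_{m/4}(x)$ lies in $B_2$, and $|w|\ge m/2$ on it.
Hence $m^{q+Q}\le c\tau^q$. This means $m\le c|s|^\gamma$ with
\[
\gamma=\frac{p+1}{2p+1}\cdot\frac q{q+Q},
\]
and $\gamma>1/2$ because $q>(2p+1)Q$.
\end{proof}

Next we compare $u_r$ with a Euclidean solution in a tall cylinder. By Lemma
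\ref{lem:vertical} the two functions can be made to nearly agree on the
lateral boundary. The top and the bottom have little influence because they
are far away.

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let
\[
\kappa=\frac{2\gamma-1}{\gamma+1}\in(0,1),\qquad h=r^\kappa\le1,\qquad
Z=U_1\times(-1/h,1/h).
\]
The map $(y,t)\mapsto(ry,r^2t)$ sends $Z$ into
$U_1\times(-1,1)\subset B_5$. So $u_r$ is a solution in $Z$ with
$\delta+|\X u_r|^2\le1$ and $|u_r(y,0)|\le1$. Since
$(2-\kappa)\gamma-1=\kappa$, Lemma \ref{lem:vertical} gives a constant
$c_0=c_0(n,p,L)$ such that
\begin{equation}\label{flat}
|u_r(y,t)-u_r(y,t')|\le k:=c_0h\qquad\text{for }(y,t),(y,t')\in Z .
\end{equation}
In particular $|u_r|\le c$ in $Z$.

\smallskip
\emph{Step 1: the function $v$.}
Choose $0\le\zeta\in C_0^\infty(-1/h,1/h)$ with $\int\zeta\,dt=1$ and
$\int|\zeta'|\,dt\le ch$, and set
\[
\bar u(y)=\int u_r(y,t)\zeta(t)\,dt .
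\]
By \eqref{flat}, $|u_r-\bar u|\le k$ in $Z$. Since $D=\X-\frac12Jy\,T$, the
distributional gradient of $\bar u$ is
\[
D\bar u=\int\big(\zeta\,\X u_r+\tfrac12\zeta'u_r\,Jy\big)\,dt .
\]
Thus $|\bar u|+|D\bar u|\le c$ in $U_1$. Let $v$ be the solution of
\eqref{euclid} with $v-\bar u\in W_0^{1,p}(U_1)$. Comparison with constants
gives $|v|\le c$. Minimality and \eqref{growth} give
$\|Dv\|_{L^p(U_1)}\le c$. The first assertion of the lemma now follows from
Theorem \ref{thm:euclid}.

\smallskip
\emph{Step 2: $v$ is close to $u_r$.}
Let
\[
w=u_r-v=(u_r-\bar u)+(\bar u-v),\qquad g=\sign(w)\,(|w|-k)^+ .
\]
Then $|g|\le c$. Also $\X g=\X u_r-Dv$ a.e.\ on the set
$A=\{x\in Z:|w|>k\}$, and $\X g=0$ a.e.\ off $A$. We have
$\zeta g\in HW_0^{1,p}(Z)$. To see this, replace $\bar u-v$ in the definition
of $w$ by functions in $C_0^\infty(U_1)$ that converge to it in
$W^{1,p}(U_1)$. Because $|u_r-\bar u|\le k$, the resulting functions
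$\zeta g_j$ have compact support in $Z$. They are bounded in $HW^{1,p}(Z)$
and converge to $\zeta g$ in $L^p(Z)$.

Both $u_r$ and $v$ solve \eqref{equation} in $Z$. Testing with $\zeta g$ and
subtracting, we obtain
\begin{align*}
\int_A\zeta\,\E(\X u_r,Dv)\dx
&=-\frac12\int_Zg\,\zeta'\,\langle Df(\X u_r)-Df(Dv),Jy\rangle\dx\\
&\le c\int|\zeta'|\,dt\int_{U_1}\big(1+|Dv|^{p-1}\big)\,dy\le ch .
\end{align*}
Lemma \ref{lem:mono} with $\lambda=h^{1/(p+1)}$ turns this into
\[
\int_Z\zeta|\X g|\dx\le c\lambda+c\lambda^{-p}h\le ch^{\frac1{p+1}} .
\]
Since $\langle y,Jy\rangle=0$, we have
$\dv_H(\zeta|g|\,y)=2n\zeta|g|+\zeta\langle y,\X|g|\rangle$. The left side
has integral zero over $Z$, and therefore
\[
\int_Z\zeta|g|\dx\le\int_Z\zeta|\X g|\dx\le ch^{\frac1{p+1}} .
\]
Now $|\bar u-v|\le|g|+2k$ in $Z$. Multiplying by $\zeta$ and integrating
gives $\int_{U_1}|\bar u-v|\,dy\le ch^{1/(p+1)}$. Finally
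$|w|\le|\bar u-v|+k$, so by \eqref{box}
\begin{equation}\label{close}
\int_{B_{1/2}}|w|\dx\le ch^{\frac1{p+1}} .
\end{equation}

\smallskip
\emph{Step 3: the gradients are close.}
By Step 1, $|\X v|\le c$ in $B_{1/2}$. We apply Lemma \ref{lem:cacc} in
$B_{1/2}$ with $q=2$ and a fixed $\eta$ equal to $1$ in $B_{1/4}$. Together
with \eqref{close} it gives
\[
\int_{B_{1/4}}|\X u_r-Dv|\dx\le c\lambda+c\lambda^{-p}h^{\frac1{p+1}}
\qquad\text{for }0<\lambda\le1 .
\]
The choice $\lambda=h^{1/(p+1)^2}$ proves the lemma with
$\varepsilon=\kappa/(p+1)^2$.
\end{proof}

\section{H\"older continuity of the horizontal gradient}\label{sec:holder}

We first treat solutions whose horizontal gradient is bounded. Theorem
\ref{thm:lip} is not used for this.

\begin{theorem}\label{thm:apriori}
Let $u$ be a solution in a ball $B_R$, and suppose that
$(\delta+|\X u|^2)^{1/2}\le M$ a.e.\ in $B_R$ for some $M>0$. Then $\X u$ has
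a continuous representative in $B_{R/2}$, and
\begin{equation}\label{apriori}
|\X u(x)-\X u(x')|\le cM\Big(\frac{d(x,x')}R\Big)^\alpha
\qquad\text{for }x,x'\in B_{R/2},
\end{equation}
where $\alpha=\alpha(n,p,L)\in(0,1)$.
\end{theorem}

\begin{proof}
Suppose first that $u$ is as in Lemma \ref{lem:main}. Let $0<r\le1$, let $v$
be the function given by that lemma, and let $0<\theta\le1/4$. Then
\[
\fint_{B_{\theta r}}|\X u-Dv(0)|\dx=\fint_{B_\theta}|\X u_r-Dv(0)|\dx
\le c\theta^{-Q}r^\varepsilon+c\theta^\beta .
\]
Take $\theta=r^\nu/4$ with $\nu=\varepsilon/(Q+\beta)$. The right side is
then at most $cr^{\nu\beta}$, and $\rho=\theta r=r^{1+\nu}/4$ runs through
$(0,1/4]$. With $\alpha=\nu\beta/(1+\nu)$ we conclude that
\[
\fint_{B_\rho}|\X u-(\X u)_{B_\rho}|\dx\le c\rho^\alpha
\]
for $0<\rho\le1/4$. For $1/4<\rho\le8$ this holds because $|\X u|\le1$.

In the general case let $x\in B_{R/2}$. A left translation, a dilation and
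\eqref{normalize} transform $u$ on $B_{R/2}(x)$ into a solution of the kind
just considered. Hence
\begin{equation}\label{campanato}
\fint_{B_\rho(x)}|\X u-(\X u)_{B_\rho(x)}|\le cM(\rho/R)^\alpha
\qquad\text{for }0<\rho\le R/2 .
\end{equation}
Summing \eqref{campanato} over the radii $2^{-j}\rho$ shows that
$|\X u(x)-(\X u)_{B_\rho(x)}|\le cM(\rho/R)^\alpha$ if $x$ is a Lebesgue
point of $\X u$. Let $x,x'\in B_{R/2}$ be Lebesgue points and
$\rho=d(x,x')$. If $\rho\le R/4$, then $B_\rho(x')\subset B_{2\rho}(x)$, and
by \eqref{campanato} the means of $\X u$ over these two balls differ by at
most $cM(\rho/R)^\alpha$. This gives \eqref{apriori}. If $\rho>R/4$, then
\eqref{apriori} follows from $|\X u|\le M$. Since almost every point is a
Lebesgue point, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Remark \ref{rem:range}]
By Theorems \ref{thm:lip} and \ref{thm:apriori}, $\X u$ is locally H\"older
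continuous in $\Omega$. Let $B_{r_0}\subset\Omega$ and
\[
\Lambda=\Big(\fint_{B_{r_0}}(\delta+|\X u|^2)^{\frac p2}\dx\Big)^{\frac1p}
\ge\delta^{\frac12}.
\]
By Theorem \ref{thm:lip}, $(\delta+|\X u|^2)^{1/2}\le c\Lambda$ in
$B_{r_0/2}$. So Theorem \ref{thm:apriori} with $R=r_0/2$ gives \eqref{holder}
for $r\le r_0/4$. If $r_0/4<r<r_0$ and $x\in B_r$, then Theorem \ref{thm:lip}
in the ball $B_{r_0-r}(x)\subset B_{r_0}$ gives
\[
|\X u(x)|\le c(1-r/r_0)^{-Q/p}\Lambda .
\]
This proves \eqref{holder} for all $r\le r_0/2$, and also the first variant
in Remark \ref{rem:range}. The second variant is Theorem \ref{thm:apriori}
with $R=r_0$ when $r\le r_0/2$, and is trivial when $r>r_0/2$.
\end{proof}

\section{Appendix}

Here we deduce Theorem \ref{thm:lip} from Theorem \ref{thm:apriori}. Step 1
is a standard interpolation. Steps 2 and 3 are the Hilbert--Haar
approximation, which Zhong \cite{Zh} introduced for this equation.

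\begin{proof}[Proof of Theorem \ref{thm:lip}]
\emph{Step 1: estimate \eqref{lip} holds if $\X u\in L^\infty_\loc(\Omega)$.}
In this case $G=(\delta+|\X u|^2)^{1/2}$ is continuous by Theorem
\ref{thm:apriori}. By exhaustion we may assume that $B=B_{2r}(x_0)$ is
compactly contained in $\Omega$. Put $\rho(x)=2r-d(x,x_0)$ and
$S=\sup_B\rho^QG<\infty$. Let $x\in B$ and $R=\rho(x)/2$. In $B_R(x)$ we have
$\rho\ge R$, and so $G\le R^{-Q}S$. For $0<\theta\le1/2$, Theorem
\ref{thm:apriori} gives
\[
G(x)\le(G)_{B_{\theta R}(x)}+c\theta^\alpha R^{-Q}S .
\]
We multiply by $\rho(x)^Q$ and take the supremum over $x$:
\[
S\le c\theta^{-Q}\int_BG\dx+c\theta^\alpha S .
\]
For small $\theta=\theta(n,p,L)$ this yields $S\le c\int_BG\dx$. Since
$\rho\ge r$ in $B_r(x_0)$, H\"older's inequality gives \eqref{lip}.

\smallskip
\emph{Step 2: smooth boundary values.}
Let $V=\{|x-x_*|<R\}$ be a Euclidean ball in $\R^{2n+1}$, let
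$\psi\in C_0^\infty(\R^{2n+1})$, and let $\tilde u$ be the solution in $V$
with $\tilde u-\psi\in HW_0^{1,p}(V)$. We claim that $\X\tilde u$ is bounded.
The constants $K$ and $C$ below may depend on $V$ and $\psi$.

Every affine function $\ell=\ell(0)+\langle\xi,y\rangle+2bt$ is a solution.
Indeed $\X\ell=\xi+bJy$, which is constant if $b=0$. If $b\ne0$, then
$Df(\X\ell)=b^{-1}JDF$ with $F(y)=f(\xi+bJy)$. This field is independent of
$t$, and its distributional divergence vanishes because $J$ is antisymmetric.

Let $\phi(x)=R^2-|x-x_*|^2$. For large $K$, the function $\psi+K\phi$ is
concave and $\psi-K\phi$ is convex. The tangent planes of $\psi+K\phi$ lie
above $\psi$ in $V$, hence above $\tilde u$ by the comparison principle.
Likewise those of $\psi-K\phi$ lie below $\tilde u$. Therefore
$|\tilde u-\psi|\le K\phi$ a.e.\ in $V$.

Let $a\in\Hn$ have Euclidean norm $0<|a|\le1$. In $V_a=V\cap a^{-1}V$ the
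function $w(x)=\tilde u(ax)-\tilde u(x)$ is a difference of two solutions,
and
\[
|w(x)|\le|\psi(ax)-\psi(x)|+K\phi(x)+K\phi(ax)
\le C|a|+2K\min\{\phi(x),\phi(ax)\}.
\]
The minimum is continuous and vanishes on $\partial V_a$. So the functions
$(\pm w-2C|a|)^+$ have compact support in $V_a$, and the comparison principle
gives $|w|\le2C|a|$. Letting $a\to0$ along the coordinate axes, we see that
the distributions $T\tilde u$ and $(D-\frac12Jy\,T)\tilde u$ are bounded in
$V$. Hence so is $\X\tilde u$.

\smallskip
\emph{Step 3: approximation.}
Let $u$ be any solution in $\Omega$, and let $V$ be a Euclidean ball
compactly contained in $\Omega$. Write $I_V$ for the integral
\eqref{functional} taken over $V$. Choose
$\psi_j\in C_0^\infty(\R^{2n+1})$ with $\psi_j\to u$ in $HW^{1,p}(V)$, and
let $\tilde u_j$ be the corresponding solutions from Step 2. Then
$I_V(\tilde u_j)\le I_V(\psi_j)\to I_V(u)$. By \eqref{growth} and the
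Poincar\'e inequality, a subsequence of $\tilde u_j$ converges weakly in
$HW^{1,p}(V)$. Its limit lies in $u+HW_0^{1,p}(V)$ and has energy at most
$I_V(u)$, so it is the unique minimizer $u$. By Steps 1 and 2, the gradients
$\X\tilde u_j$ are locally bounded in $V$, uniformly in $j$. Hence
$\X u\in L^\infty_\loc(V)$. As $V$ was arbitrary, Step 1 applies to $u$.
\end{proof}

\end{document}
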